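\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{\alpha}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Re{{\rm Re}\,}
\def\dimh{{\rm dim}_{_{\rm H}}}
\def\dimp{{\rm dim}_{_{\rm P}}}
\def\dimb{\overline{\rm dim}_{_{\rm B}}}
\def\st{{\rm st}}
\def\dist{{\rm dist}}
\def\diam{{\rm diam}\,}

\begin{document}

\title{Exceptional Levels of Harmonizable Fractional Stable Sheets and the Boundary of the Range of the Planar Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $\R^d$-valued harmonizable fractional $\a$-stable sheet with $1\le\a\le2$ and index $H\in(0,1)^N$, where $d<\sum_l1/H_l$. We prove that there is a non-random integer $K$ such that, almost surely, every level set of $X$ consists of the support of its local time and at most $K$ isolated points. Hence, in any open set of times, a level is either taken at most $K$ times or carries positive local time. The attained levels of the first kind form a set of dimension strictly less than $d$.

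For the two-parameter Brownian sheet $W$ in the plane we determine these quantities exactly. The optimal value of $K$ is $2$, the exceptional levels have Hausdorff dimension $13/12$, and the boundary of $W([0,1]^2)$ has Hausdorff dimension $13/12$ almost surely.
\end{abstract}

{Running head}: Exceptional Levels of Stable and Brownian Sheets

{\it AMS Classification numbers}: 60G60; 60G17; 60G52; 60J55; 60J65; 28A80.

\section{Introduction}

Fix $\a\in[1,2]$ and $H=(H_1,\ldots,H_N)$ with $0<H_1\le\cdots\le H_N<1$. The harmonizable fractional stable sheet $Z^H=\{Z^H(t),t\in\R^N\}$ is the continuous real-valued random field whose law is given by
\begin{equation}\label{chf}
\E\exp\Big(i\sum_ju_jZ^H(t^j)\Big)=\exp\Big(-\int_{\R^N}\Big|\sum_ju_jF(t^j,\la)\Big|^\a d\la\Big),
\end{equation}
where
\[
F(t,\la)=w(\la)\prod_{l=1}^N(e^{it_l\la_l}-1),\qquad w(\la)=\prod_{l=1}^N|\la_l|^{-H_l-1/\a}.
\]
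For all $b_1,\ldots,b_N>0$ it satisfies
\begin{equation}\label{scal}
\{Z^H(b_1t_1,\ldots,b_Nt_N)\}\stackrel d=\{b_1^{H_1}\cdots b_N^{H_N}Z^H(t)\}.
\end{equation}
Up to a constant factor, $\a=2$ gives the fractional Brownian sheet, and the further choice $H_l\equiv1/2$ gives the Brownian sheet. Let $X=(X_1,\ldots,X_d)$ have independent components distributed as $Z^H$. We always assume
\[
d<Q:=\sum_{l=1}^N1/H_l ,
\]
so that $X$ has jointly continuous local times $L(x,\cdot)$.

Inverse images of a fixed set have been studied by many authors; see Bierm\'e, Lacaux and Xiao (2009) and, for the Brownian sheet, Lee and Xiao (2025). Dimension formulas that hold for many levels at once were obtained by Monrad and Pitt (1987) for locally nondeterministic Gaussian fields and by Ayache, Shieh and Xiao (2019) for $X$. They concern the levels at which the local time is positive. For an open set $U$ of times, these levels form the open set
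\[
{\cal O}(U)=\{x\in\R^d:L(x,U)>0\}.
\]
When $U$ is bounded, ${\cal O}(U)$ misses the boundary of the range, and possibly more. For linear Brownian motion on an interval, Ray (1963) showed that only the maximum and the minimum are missed. For $d\ge2$ the boundary of the range has dimension at least $d-1$. We know of no earlier description of this boundary, or of the level sets over $X(U)\setminus{\cal O}(U)$, even for the Brownian sheet.

This article studies those exceptional levels. In Section 2 we prove that they obey a strict dichotomy (Theorem \ref{T1}): a level set in $U$ either has at most $K$ points, where $K$ is not random, or carries positive local time and has the full Hausdorff dimension. Thus ${\cal O}(U)$ is exactly the set of values taken infinitely often in $U$. No level set is countably infinite, and none has an intermediate dimension. This is in contrast with the critical case of planar Brownian motion, where Le Gall (1987) found level sets with the order type of any totally disconnected compact subset of the line.

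In Section 3 we consider the Brownian sheet $W$ with $N=d=2$. The main result there, Theorem \ref{T2}, states that
\[
\dimh\,\partial W([0,1]^2)=\frac{13}{12}\qquad\hbox{a.s.},
\]
and that the optimal value of $K$ is $2$. It is a two-parameter counterpart of the theorem of Lawler, Schramm and Werner that the planar Brownian frontier has dimension $4/3$, and it uses their values of the intersection exponents: $13/12=4-\xi(2,2)$. The closest earlier work we know is Klenke and M\"orters (2005), where $\xi(2,2)$ governs the thin points of the intersection local time of two Brownian paths. In our language that paper concerns one fixed level. Some remarks and open questions close Section 3.

An \emph{interval} is a compact rectangle with sides parallel to the axes and non-empty interior, and $B(x,r)$ is an open Euclidean ball. We write $\dimh$, $\dimp$ and $\dimb$ for the Hausdorff, packing and upper box dimensions, and $\widehat f(\la)=\int e^{-i\langle t,\la\rangle}f(t)\,dt$. The letters $c$ and $C$ denote positive finite constants that may change from line to line.

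\section{Structure of the level sets}

Put $X^{-1}(x)=\{t\in(0,\infty)^N:X(t)=x\}$. We use two known facts, each valid on one event of probability 1.

The first is joint continuity of the local times; see Xiao (2011, Theorem 4.2), Ayache, Wu and Xiao (2008), and Ayache, Shieh and Xiao (2019, Lemma 3.6). For each $x$, $L(x,\cdot)$ is an atomless Radon measure on $(0,\infty)^N$ carried by $X^{-1}(x)$. For each interval $I\subset(0,\infty)^N$, $L(\cdot,I)$ is a continuous density of the image under $X$ of Lebesgue measure on $I$.

The second involves the number
\[
\beta^*=\min_{1\le k\le N}\Big\{\sum_{l=1}^k\frac{H_k}{H_l}+N-k-H_kd\Big\}>0.
\]
One has $\dimh X^{-1}(x)\le\beta^*$ for all $x$. Moreover, for $\ep>0$, one has $\sup_xL(x,I)=O(r^{\beta^*-\ep})$ uniformly over the cubes $I$ of side $r$ in a compact subset of $(0,\infty)^N$. See Lemma 3.10 and Proposition 3.7 in Ayache, Shieh and Xiao (2019). This second fact is needed only for Part (iii) below.

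\begin{theorem}\label{T1}
There are an integer $K$ and a constant $c_1>0$, depending only on $\a$, $H$ and $d$, such that the following hold with probability 1.
\begin{itemize}
\item[(i)] For every $x\in\R^d$, the set $X^{-1}(x)$ has at most $K$ isolated points, and its other points form the support of $L(x,\cdot)$.
\item[(ii)] For every open set $U\subseteq(0,\infty)^N$,
\[
{\cal O}(U)=\{x:\#(X^{-1}(x)\cap U)>K\},\qquad\dimp\big(X(U)\setminus{\cal O}(U)\big)\le d-c_1 .
\]
\item[(iii)] For every such $U$ and every $x$, the set $X^{-1}(x)\cap U$ either has at most $K$ points or has Hausdorff dimension $\beta^*$.
\end{itemize}
\end{theorem}

The proof has two steps. We first show that the exceptional levels coming from one interval form a porous set. We then show that the porous sets coming from disjoint intervals are in general position.

\subsection{Some preliminary results}

We use the conditionally Gaussian form of the LePage representation; see K\^ono and Maejima (1991) and Samorodnitsky and Taqqu (1994). Let $S$ be the independently scattered positive random measure on $\R^N$ with
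\[
\E\exp\Big(-\int f\,dS\Big)=\exp\Big(-\int f^{\a/2}d\la\Big),\qquad f\ge0.
\]
For $\a=2$, $S$ is Lebesgue measure. For a finitely supported real measure $\nu$ on $(0,\infty)^N$, set
\[
g_\nu(\la)=\int\prod_l(e^{it_l\la_l}-1)\,\nu(dt).
\]
By \eqref{chf} we may assume that, given $S$, the field $Z^H$ is centered Gaussian and $\int Z^Hd\nu$ has variance $2\int|g_\nu|^2w^2dS$. A function $\phi\in C_c^\infty((0,\infty)^N)$ vanishes on the coordinate hyperplanes, so Fourier inversion gives
\begin{equation}\label{inv}
\int\phi\,d\nu=(2\pi)^{-N}\int g_\nu(\la)\widehat\phi(\la)\,d\la .
\end{equation}

\begin{lemma}\label{CM}
Let $T\subset(0,\infty)^N$ be an interval and $\phi\in C_c^\infty((0,\infty)^N;\R^d)$. The laws of $X$ and $X+\phi$ on $C(T;\R^d)$ are equivalent.
\end{lemma}

\begin{proof}
We may take $d=1$. By the Cameron--Martin theorem, applied given $S$, it suffices to show that a.s.\ there is $C(S)<\infty$ with
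\begin{equation}\label{rk}
\Big|\int\phi\,d\nu\Big|^2\le C(S)\int|g_\nu|^2w^2dS
\end{equation}
for all finitely supported $\nu$ on $T$. Let $q=N+1+\sum_l(H_l+1/\a)$, and let $m$ be the maximum of $|g_\nu(\la)|(1+|\la|)^{-q}$, attained at $\la^*$. By \eqref{inv}, the left side of \eqref{rk} is at most $Cm^2$.

The frequencies of $g_\nu$ lie in a fixed bounded set. Hence $g_\nu=g_\nu*\Theta$ for a fixed Schwartz function $\Theta$, and $|\nabla g_\nu(\la)|\le Cm(1+|\la|)^q$. It follows that $|g_\nu|\ge\frac12m(1+|\la^*|)^q$ on the cube containing $\la^*$ in a sufficiently fine grid, which does not depend on $\nu$.

For a grid cube $\Delta$, with center $\la_\Delta$, we have $\E S(\Delta)^{-1}=\int_0^\infty\exp(-|\Delta|u^{\a/2})du<\infty$. So $\sum_\Delta(1+|\la_\Delta|)^{-N-1}S(\Delta)^{-1}$ is a.s.\ finite, and $S(\Delta)\ge c(S)(1+|\la_\Delta|)^{-N-1}$ for all $\Delta$. Since $w(\la)\ge(1+|\la|)^{N+1-q}$, the cube containing $\la^*$ contributes at least $c(S)m^2$ to the integral in \eqref{rk}.
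\end{proof}

\begin{lemma}\label{GP}
Let $I_1,\ldots,I_m\subset(0,\infty)^N$ be disjoint intervals. For each $j$, let $E_j(f)$ be a compact subset of $\R^d$ that depends measurably on the restriction of $f$ to $I_j$ and satisfies $E_j(f+y)=E_j(f)+y$ for $y\in\R^d$. If $\dimb E_j(X)\le d-c$ a.s.\ for all $j$, and $mc>d$, then $\bigcap_jE_j(X)=\varnothing$ a.s.
\end{lemma}

\begin{proof}
Take $\phi_j\in C_c^\infty((0,\infty)^N)$ equal to $1$ on $I_j$ and to $0$ on the other intervals. For $y\in(\R^d)^m$ put $X^y=X-\sum_jy_j\phi_j$. If the sets $E_j(X^y)$ have a common point $x$, then $y=(e_1-x,\ldots,e_m-x)$ with $e_j\in E_j(X)$. Such vectors $y$ form a set of Hausdorff dimension at most $m(d-c)+d<md$, hence of Lebesgue measure zero. By Fubini's theorem there is a fixed $y$ with $\bigcap_jE_j(X^y)=\varnothing$ a.s. Now apply Lemma \ref{CM}.
\end{proof}

The next lemma is a form of the mean porosity theorem of Koskela and Rohde (1997). We include a proof.

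\begin{lemma}\label{POR}
For $0<\kappa<1<R$ there is $c=c(\kappa,R,d)>0$ with the following property. Let $E\subset\R^d$ be bounded. Suppose that, for all large $n$ and all $x\in E$, there are at least $n/2$ integers $k\in(n,2n]$ such that $B(x,R2^{-k})\setminus E$ contains a ball of radius $\kappa2^{-k}$. Then $\dimb E\le d-c$.
\end{lemma}

\begin{proof}
Consider the $3^d$ translates of the system of dyadic cubes by the vectors in $\{0,\frac13,\frac23\}^d$. Fix integers $a,b$ with $2^a>6R$ and $2^{a-b}\sqrt d<\kappa$. For $k\ge a$, any ball of radius $R2^{-k}$ lies in a cube of generation $k-a$ of one of these systems. Call a cube porous if one of its descendants $b$ generations later misses $E$. For each $x\in E$ there are a system and a residue class modulo $b$ such that $x$ lies in at least $m=n/(2b3^d)$ porous cubes of that system, with generations in that class and in $[0,2n]$.

Fix a system and a class, use only the non-negative generations in that class, and put $\theta=1-2^{-bd}$. Let $\pi(\Delta)$ be the number of porous strict ancestors of $\Delta$. The sum of $|\Delta|\theta^{-\pi(\Delta)}$ over the cubes of one generation that meet $E$ does not increase with the generation. So in the first generation after $2n$, the cubes that meet $E$ and have $\pi(\Delta)\ge m$ have total volume at most $C\theta^m$. Summing over systems and classes, we cover $E$ by $C2^{2nd}\theta^m$ cubes of side at most $2^{-2n}$.
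\end{proof}

\subsection{Local times on many scales}

For $t\in[1,2]^N$ and $k\ge1$, put
\[
r_{k,l}=2^{-k/H_l},\qquad J_k(t)=\prod_{l=1}^N\big[t_l+r_{k,l},\,t_l+\tfrac54r_{k,l}\big].
\]
Let $\omega(x)=\min(x,1/x)$. For each $\eta>0$,
\begin{equation}\label{om}
\sup_{x>0}\sum_{k,l}\omega(r_{k,l}x)^\eta<\infty .
\end{equation}
Fix $\ep\in(0,1/2)$ with $(1+\ep)^2d<Q$, and fix a real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. For a finitely supported real measure $\nu$ on $J_k(t)$, define
\[
[\nu]_k=\sup\ 2^{-k}\Big(\frac h{r_{k,l}}\Big)^{(1+\ep)H_l}\Big|\int\psi\Big(\frac{s_l-a}h\Big)\nu(ds)\Big|.
\]
The supremum is over all $l$, all $a$ in the $l$-th side of $J_k(t)$, and all $0<h\le r_{k,l}/4$.

Testing against bump functions is the usual way of proving local nondeterminism; see Kahane (1985), Wu and Xiao (2007) and Xiao (2011). The point of the following version is that its constant does not depend on the number of scales.

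\begin{lemma}\label{LND}
There is $c>0$ such that, for every $t\in[1,2]^N$ and every finite sum $\nu=\sum_k\nu_k$ with $\nu_k$ finitely supported in $J_k(t)$,
\[
\int|g_\nu w|^\a d\la\ge c\sum_k[\nu_k]_k^\a .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,3]$. For $k,l,a,h$ as above, let
\[
\phi(s)=\psi\big((s_l-a)/h\big)\prod_{l'\ne l}\chi(s_{l'}).
\]
Since $r_{k+1,l}\le r_{k,l}/2$, this function vanishes on $J_{k'}(t)$ for $k'\ne k$. The rapid decay of $\widehat\psi$ and $\widehat\chi$ gives
\[
h^{H_l}\frac{|\widehat\phi(\la)|}{w(\la)}\le C\,\omega(h|\la_l|)^{1/\a}\cdot\frac{h^{1-1/\a}}{(1+h|\la_l|)^2}\prod_{l'\ne l}\frac1{(1+|\la_{l'}|)^2}.
\]
The factor after the dot is bounded, uniformly in $h$, in the dual space of $L^\a$. By \eqref{inv} and H\"older's inequality,
\[
h^{\a H_l}\Big|\int\phi\,d\nu_k\Big|^\a\le C\int|g_\nu w|^\a\,\omega(h|\la_l|)\,d\la .
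\]
Let $\eta=\ep\a H_1<1$. For $h\le r$ we have $(h/r)^\eta\omega(hx)\le\omega(rx)^\eta$, as one checks separately for $rx\le1$ and $rx>1$. Therefore
\[
[\nu_k]_k^\a\le C\int|g_\nu w|^\a\sum_l\omega(r_{k,l}|\la_l|)^\eta\,d\la .
\]
Sum over $k$ and use \eqref{om}.
\end{proof}

Choose $\gamma>0$ with $4\gamma d(1+\ep)/\ep<1$, and then an even integer $p>d/\gamma$. Let $(P_m)_{m\ge0}$ be the real kernels of a standard Littlewood--Paley decomposition of $\R^d$. Let $\mu_{k,t}$ be the image under $2^kX$ of the uniform probability measure on $J_k(t)$, and put
\[
\Phi_k(t)=\sum_{m\ge0}2^{m\gamma p}\|P_m*\mu_{k,t}\|_{L^p}^p .
\]
By the embedding $B^\gamma_{p,p}\subset C^{\gamma-d/p}$, the density of $\mu_{k,t}$ has norm at most $C\Phi_k(t)^{1/p}$ in $C^{\gamma-d/p}(\R^d)$.

\begin{lemma}\label{MOM}
There is $C$ such that $\E\prod_{k\in A}\Phi_k(t)\le C^{\#A}$ for all $t\in[1,2]^N$ and all finite sets $A$ of positive integers.
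\end{lemma}

\begin{proof}
With $\xi^1=-\xi^2-\cdots-\xi^p$, we have
\[
\|P_m*\mu\|_{L^p}^p=c\int\prod_{j=1}^p\widehat P_m(\xi^j)\widehat\mu(\xi^j)\,d\xi^2\cdots d\xi^p
\]
and
\[
\sum_m2^{m\gamma p}\prod_{j=1}^p|\widehat P_m(\xi^j)|\le C\prod_{j=1}^p\prod_{i=1}^d(1+|\xi_i^j|)^\gamma .
\]
Write each $\widehat\mu_{k,t}(\xi^j)$ as an average over a point $s^j\in J_k(t)$, multiply over $k\in A$, and take expectations. By \eqref{chf} and Lemma \ref{LND}, the characteristic function that appears is bounded by a product over $k$ and over the $d$ components. Hence $\E\prod_k\Phi_k(t)$ is at most the product over $k\in A$ of $C$ times the average of $G_k^d$ over $(s^1,\ldots,s^p)\in J_k(t)^p$, where
\[
G_k=\int_{\R^{p-1}}\prod_{j=1}^p(1+|u_j|)^\gamma e^{-c[\nu]_k^\a}\,du_2\cdots du_p,\qquad\nu=2^k\sum_{j=1}^pu_j\delta_{s^j},
\]
and $u_1=-u_2-\cdots-u_p$.

Use the coordinates $\sigma_l^j=(s_l^j-t_l)/r_{k,l}\in[1,5/4]$, and put
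\[
\delta_j=\max_l\min_{i<j}|\sigma^j_l-\sigma_l^i|^{H_l}\quad(j\ge2),\qquad e_j=\min_{i\ne j}|\sigma_1^j-\sigma_1^i| .
\]
Test $\nu$ against a bump centered at $s^j_l$ that vanishes at the earlier points, in the direction $l$ that attains $\delta_j$. This gives $[\nu]_k\ge\delta_j^{1+\ep}|v_j|$, where $v_j$ is $u_j$ plus a linear combination of $u_{j+1},\ldots,u_p$. A bump in the first direction that vanishes at all the other points gives $[\nu]_k\ge e_j^2|u_j|$. Thus $1+|u_j|\le e_j^{-2}(1+[\nu]_k)$. Absorb the powers of $1+[\nu]_k$ in the exponential, and pass to the variables $v_2,\ldots,v_p$; the Jacobian is $1$. We obtain
\[
G_k\le C\prod_{j=1}^pe_j^{-2\gamma}\prod_{j=2}^p\delta_j^{-(1+\ep)} .
\]

By H\"older's inequality, it remains to check that $\prod_j\delta_j^{-(1+\ep)^2d}$ and $\prod_je_j^{-2\gamma d(1+\ep)/\ep}$ are integrable in $\sigma$. Given the earlier points, the set of $\sigma^j$ with $\delta_j\le r$ has volume at most $Cr^Q$. As $(1+\ep)^2d<Q$, we can integrate the first product successively in $\sigma^p,\ldots,\sigma^2$. Next, $\prod_je_j$ is at least the product of the squared gaps between the ordered numbers $\sigma_1^j$. So the second product is integrable by the choice of $\gamma$.
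\end{proof}

We also have to control
\[
\Psi_k(t)=2^k\,\diam X\Big(\prod_l[t_l-2r_{k,l},\,t_l+2r_{k,l}]\Big).
\]
Let ${\cal G}_n=[1,2]^N\cap\prod_l(1+r_{2n,l}\Z)$. This grid has at most $C4^{nQ}$ points.

\begin{lemma}\label{OSC}
For every $\theta>0$ there is a constant $M$ such that a.s., for all large $n$ and all $t\in{\cal G}_n$, at most $\theta n$ integers $k\in(n,2n]$ satisfy $\Psi_k(t)>M$.
\end{lemma}

\begin{proof}
We may take $d=1$. Fix $0<\zeta<\min(H_1,1-H_N)$ and define
\begin{gather*}
D_{k,l}(\la)=2^kw(\la)\min(1,r_{k,l}|\la_l|)\prod_{l'\ne l}\min(1,|\la_{l'}|),\\
Y_{k,l}=\int D_{k,l}^2\,\omega(r_{k,l}|\la_l|)^{-2\zeta}\,dS .
\end{gather*}
The last integrand belongs to $L^{\a/2}$, so $Y_{k,l}<\infty$ a.s.

For fixed $l$, the sequence $(Y_{k,l})_k$ is stationary and ergodic. Indeed, push $S$ forward by $\la_l\mapsto r_{1,l}\la_l$ and multiply it by $r_{1,l}^{2/\a}$. This operation preserves the law of $S$ and turns $Y_{k,l}$ into $Y_{k+1,l}$. It acts as a shift on the independent restrictions of $S$ to the slabs $2^{j/H_l}\le|\la_l|<2^{(j+1)/H_l}$. By the ergodic theorem there is a constant $M_0$ such that a.s., for large $n$, the set
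\[
A_n=\{k\in(n,2n]:\max_lY_{k,l}\le M_0\}
\]
has at least $(1-\theta/2)n$ elements.

Now condition on $S$. For $s,s'$ in the interval defining $\Psi_k(t)$, the quantity $2^k|F(s,\la)-F(s',\la)|$ is bounded both by $C\sum_lD_{k,l}$ and by
\[
C\sum_l\big(|s_l-s_l'|/r_{k,l}\big)^\zeta D_{k,l}\,\omega(r_{k,l}|\la_l|)^{-\zeta}.
\]
The second bound and Dudley's entropy inequality give $\E[\Psi_k(t)\mid S]\le C$ for $k\in A_n$. The sum $\sum_{k\in A_n}\Psi_k(t)$ is the supremum of the Gaussian variables $\sum_{k\in A_n}2^k(X(s^k)-X(s'^k))$. By the first bound, the Cauchy--Schwarz inequality and \eqref{om}, their variances are at most
\[
C\sum_l\int\Big(\sum_{k\in A_n}D_{k,l}\Big)^2dS\le C\sum_l\sum_{k\in A_n}Y_{k,l}\le Cn .
\]
By Borell's inequality, for a large constant $C'$ the sum exceeds $C'n$ with probability at most $4^{-n(Q+1)}$. A union bound over ${\cal G}_n$ and the Borel--Cantelli lemma give the result with $M=2C'/\theta$.
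\end{proof}

\subsection{The level sets $X^{-1}(x)$}

For intervals $I,I'\subset(0,\infty)^N$ with $I$ in the interior of $I'$, consider the compact set
\[
E(I,I')=\{x\in X(I):L(x,I')=0\}.
\]
We bound its dimension by finding a positive proportion of good scales at every point. Bishop, Jones, Pemantle and Peres (1997) used arguments over many scales in a similar spirit for the Brownian frontier.

\begin{proposition}\label{BOX}
There is $c_1=c_1(\a,H,d)>0$ such that $\dimb E(I,I')\le d-c_1$ a.s., whenever $I=\prod_l[a_l,b_l]$ with $b_l\le2a_l$ for all $l$.
\end{proposition}

\begin{proof}
By \eqref{scal} we may assume $I\subseteq[1,2]^N$. By Lemma \ref{MOM}, for large $M$, the probability that $\Phi_k(t)>M$ for at least $n/4$ integers $k\in(n,2n]$ is at most $2^n(C/M)^{n/4}$. Combine a union bound over ${\cal G}_n$ with Lemma \ref{OSC}. We find $M=M(\a,H,d)$ such that a.s., for large $n$, every $\bar t\in{\cal G}_n$ has at least $n/2$ integers $k\in(n,2n]$ with $\Phi_k(\bar t)\le M$ and $\Psi_k(\bar t)\le M$.

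Let $x=X(t)$ with $t\in I$. Choose $\bar t\in{\cal G}_n$ with $|t_l-\bar t_l|\le r_{2n,l}$ for all $l$, and let $k$ be one of these integers. The probability measure $\mu_{k,\bar t}$ is carried by the closed ball of radius $M$ about $2^kx$, and its density has H\"older norm at most $CM^{1/p}$. So the density is positive on a ball of some radius $\kappa=\kappa(M)$ inside $B(2^kx,M+1)$. Equivalently, $L(\cdot,J_k(\bar t))>0$ on a ball of radius $\kappa2^{-k}$ inside $B(x,(M+1)2^{-k})$. For large $n$ we have $J_k(\bar t)\subset I'$, so this ball misses $E(I,I')$. Lemma \ref{POR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K=\lfloor d/c_1\rfloor$. Consider all pairs $(I,I')$ as in Proposition \ref{BOX} with rational vertices. By that proposition and Lemma \ref{GP}, almost surely no $K+1$ of the sets $E(I,I')$ with pairwise disjoint intervals $I'$ have a common point.

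If $t\in X^{-1}(x)$ is outside the support of $L(x,\cdot)$, then $x\in E(I,I')$ for arbitrarily small such pairs with $t\in I$. So, for each $x$, there are at most $K$ such points $t$. They are isolated in $X^{-1}(x)$ because the support is closed. Conversely, an isolated point is outside the support because $L(x,\cdot)$ has no atoms. This proves (i) and the first assertion of (ii).

The second assertion of (ii) holds because $X(U)\setminus{\cal O}(U)$ is covered by countably many sets $E(I,I')$. Finally, if $L(x,U)>0$, then the second fact quoted above and the mass distribution principle give $\dimh(X^{-1}(x)\cap U)=\beta^*$. This proves (iii).
\end{proof}

\section{Hausdorff dimension result for the planar Brownian sheet}

Let $W=\{W(s,t),s,t\ge0\}$ be the standard Brownian sheet with values in $\R^2=\C$. It corresponds to $\a=N=d=2$ and $H=(\frac12,\frac12)$, so $Q=4$. Its natural metric is
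\[
\rho\big((s,t),(s',t')\big)=|s-s'|^{1/2}+|t-t'|^{1/2}.
\]

\begin{theorem}\label{T2}
Let $I\subset[0,\infty)^2$ be an interval with interior $U$. Then:
\begin{itemize}
\item[(i)] Almost surely, $\dimh\partial W(I)=\dimp\partial W(I)=13/12$.
\item[(ii)] Almost surely, $\dimh\big(W(U)\setminus{\cal O}(U)\big)=13/12$.
\item[(iii)] Theorem \ref{T1} holds for $W$ with $K=2$, and not with $K=1$.
\end{itemize}
\end{theorem}

Near a given time, $W$ is close to the difference of two independent Brownian motions. This approximation goes back to Kendall (1980) and Dalang and Walsh (1993). Under it, an isolated point of a level set corresponds to two two-sided Brownian paths that meet only at their origin. The error is not negligible at exceptional times, so both bounds require a version of this picture that survives perturbation.

\subsection{Intersection exponents}

Take independent planar Brownian motions, grouped into packets of $n_1,\ldots,n_k$ paths. Start them in the closed unit disc and stop them on leaving $B(0,R)$. Let $q_{n_1,\ldots,n_k}(R)$ be the supremum, over the starting points, of the probability that the traces of the packets are pairwise disjoint. Lawler, Schramm and Werner (2001, 2002a) proved that $q_{n_1,\ldots,n_k}(R)=R^{-\xi(n_1,\ldots,n_k)+o(1)}$, where
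\[
\xi(n_1,\ldots,n_k)=\frac1{48}\Big[\Big(\sum_j\sqrt{24n_j+1}-k\Big)^2-4\Big].
\]
We need the values
\begin{gather*}
\xi(2,1)=2,\qquad\xi(1,1,2)=4,\\
\xi:=\xi(2,2)=\frac{35}{12},\qquad\xi':=\xi(2,4)=\frac{59+5\sqrt{97}}{24}>\frac92 .
\end{gather*}
By Lawler, Schramm and Werner (2002b),
\begin{equation}\label{sharp}
cR^{-\xi(2,m)}\le q_{2,m}(R)\le CR^{-\xi(2,m)},\qquad R\ge1 .
\end{equation}
Taking the starting points uniform on the unit circle instead changes only the constants, by Harnack's inequality. Exit times have exponential tails. So, if the paths run for the fixed time $R^2$, then for each $\ep>0$ the probability of disjointness is at most
\begin{equation}\label{fixed}
C_\ep R^{-\xi(2,m)+\ep}.
\end{equation}
We also use Beurling's estimate: if a continuum joins the two circles of an annulus with radii $r<R$, then a Brownian motion crosses the annulus, in either direction, without meeting the continuum with probability at most $C(r/R)^{1/2}$.

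For a continuous function $f:J\to\C$ on an interval, define
\[
\st(f,J)=\inf\{\|f-g\|_\infty:\ g:J\to\C\setminus\{0\}\hbox{ is continuous}\}.
\]
This measures the stability of the zeros of $f$. It is $1$-Lipschitz in $f$ and increasing in $J$. The following lemma is the input for the upper bound.

\begin{lemma}\label{STAB}
Let $m\in\{1,2\}$ and $R>4$. Start packets of $2$ and $m$ paths on the unit circle, and stop each path $\beta_i$ at its exit time $\tau_i$ from $B(0,R)$. Let $\mathsf s$ be the maximum of
\[
\st\big(\beta_i(a)-\beta_j(b),\,[0,\tau_i]\times[0,\tau_j]\big)
\]
over $i$ in the first packet and $j$ in the second. There is $\eta(R)>0$ such that $\P\{\mathsf s\le\eta(R)\}\le CR^{-\xi(2,m)}$ for all starting points, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
Stop each path instead when it is at distance $R-1$ from its starting point. This gives a variable $\mathsf s_z\le\mathsf s$ which, for fixed increments, is a Lipschitz function of the starting points $z$. By compactness it suffices to prove $\P\{\mathsf s_z=0\}\le q_{2,m}(R/2)$ for each $z$. So suppose that $\beta_i$ hits the trace $\Gamma$ of $\beta_j$ strictly before being stopped. We show that $\mathsf s_z>0$ a.s.

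Condition on $\beta_j$, whose trace has zero area, and on $\beta_i$ up to the hitting time. Let $z_0=\beta_j(b_0)$ be the point hit, and write the rest of $\beta_i$ as $z_0+\tilde\beta$. Before time $1$, a Brownian motion from $0$ a.s.\ makes a closed loop with non-zero winding number about $0$. Select one measurably, and let $\zeta\ne0$ be its base point. For $v\in\C\setminus\{0\}$, apply this selection to $v^{-1}\tilde\beta(|v|^2\cdot)$. It gives a loop of $\tilde\beta$ before time $|v|^2$ whose base point has the law of $v\zeta$. By Fubini's theorem, $\P\{z_0+v\zeta\in\Gamma\}=0$ for almost every $v$. Letting $v\to0$, we find arbitrarily small loops $\beta_i[a_0,a_1]$ that wind around $z_0$ and have $\beta_i(a_0)=\beta_i(a_1)\notin\Gamma$.

Choose $b_1$ with $\beta_j(b_1)\ne z_0$, and take such a loop of diameter less than $|\beta_j(b_1)-z_0|/2$. The function $\beta_i(a)-\beta_j(b)$ does not vanish on the boundary of the rectangle with corners $(a_0,b_0)$ and $(a_1,b_1)$. Its winding number along that boundary is non-zero, because the sides $a=a_0$ and $a=a_1$ cancel. Hence every sufficiently close continuous function has a zero.
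\end{proof}

For the lower bound we need non-intersection events that can be concatenated. Put $e_1=e_2=1$ and $e_3=e_4=-1$. Given $\kappa>0$, call points $z_1,\ldots,z_4$ on a circle $|z|=r$ \emph{admissible} if $|z_i-e_ir|\le\kappa r$ for all $i$. Consider four paths that start from admissible points of the unit circle and are stopped on leaving $B(0,\Lambda)$. Given $\eta$ and $D$, call them \emph{good} if:
\begin{itemize}
\item[(G1)] paths 1 and 2 are at distance at least $\eta$ from paths 3 and 4;
\item[(G2)] every point $z$ of path $i$ satisfies $\Re(e_iz)\ge-\eta\Lambda/10$, and also $\Re(e_iz)\ge1/2$ if $|z|\le2$;
\item[(G3)] the endpoints are admissible and the durations lie in $[1/D,D]$.
\end{itemize}
The next result is a separation lemma of the kind introduced by Lawler (1996).

\begin{lemma}\label{SEP}
There are $\kappa,\eta\in(0,1/10)$ and $c>0$ with the following property. For arbitrarily large $\Lambda$ and a suitable $D=D(\Lambda)\ge2$, four independent Brownian motions with any admissible starting points are good with probability at least $c\Lambda^{-\xi}$.
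\end{lemma}

\begin{proof}
\emph{Step 1: separation.} Let $R$ be a large power of $2$. Write $\tau_i(r)$ for the exit time of $\beta_i$ from $B(0,r)$. Let $\Gamma^+(r)$ and $\Gamma^-(r)$ be the traces of $\{\beta_1,\beta_2\}$ and $\{\beta_3,\beta_4\}$ up to these times. By \eqref{sharp}, there are starting points $z_i$ in the closed unit disc for which the event ${\cal D}=\{\Gamma^+(4R)\cap\Gamma^-(4R)=\varnothing\}$ has probability at least $cR^{-\xi}$. We claim that there are $\delta\in(0,1)$ and a power of two $M\ge4$, independent of $R$, such that the following hold together with probability at least $cR^{-\xi}/2$:
\begin{itemize}
\item[(a)] $\dist(\Gamma^+(R),\Gamma^-(R))\ge\delta$;
\item[(b)] no $\beta_i$ visits $\overline B(0,2)$ during $[\tau_i(M),\tau_i(R)]$;
\item[(c)] each tip $\beta_i(\tau_i(R))$ is at distance at least $\delta R$ from the opposite set $\Gamma^\mp(R)$;
\item[(d)] $\Gamma^+(M)$ and $\Gamma^-(M)$ are connected.
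\end{itemize}

Suppose ${\cal D}$ holds and (a) fails. For some $i\le2$ and some dyadic $r\in[2,R]$, the path $\beta_i$ comes within $\delta$ of $\Gamma^-(4R)$ during $[\tau_i(r/2),\tau_i(r)]$, and then avoids that set until $\tau_i(2r)$. Here $\tau_i(1)$ is read as $0$. Given the other paths and $\beta_i$ up to $\tau_i(r/2)$, this has probability at most $C(\delta/r)^{1/2}$ by Beurling's estimate. Moreover, the packets are disjoint before the times $\tau_j(r/2)$, and so are their pieces after the times $\tau_j(4r)$. Given $\beta_i$ up to $\tau_i(2r)$, the law of $\beta_i(\tau_i(4r))$ is at most three times the uniform law. At the cost of a factor $3$, we may therefore replace the last piece of $\beta_i$ by an independent path. The strong Markov property now bounds the total probability by
\[
C\sum_r(\delta/r)^{1/2}q_{2,2}(r/2)\,q_{2,2}(R/r)\le C\delta^{1/2}R^{-\xi}.
\]

The same argument applies to (b), with $r\ge2M$. The factor $(\delta/r)^{1/2}$ is replaced by $r^{-1/2}$, the cost of crossing $\{2<|z|<r/2\}$ inwards, and the result is $CM^{-1/2}R^{-\xi}$. By Beurling's estimate after the times $\tau_j(R)$, the event ${\cal D}$ holds without (c) with probability at most $C\delta^{1/2}q_{2,2}(R)$. It holds without (d) with probability at most $2q_{1,1,2}(M)q_{2,2}(4R/M)\le CM^{-1}R^{-\xi}$. The claim follows.

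\emph{Step 2: guiding curves.} Record the points $z_i$, the points $\zeta_i=\beta_i(\tau_i(R))/R$, and the sets $K^\pm=\Gamma^\pm(R)\cap\overline B(0,2M)$. With the Hausdorff metric on sets, these data lie in a compact space independent of $R$. Partition it into finitely many Borel classes of diameter at most $\delta/100$. For one class and infinitely many $R$, the probability that (a)--(d) hold with data in that class is at least $cR^{-\xi}$. Fix one configuration in this class that satisfies (a)--(d). We construct curves from it.

Let $N^\pm$ be the closed $\delta/3$-neighborhoods of $K^\pm$; they are disjoint. The segment $[z_3,z_1]$ contains a segment $[y^-,y^+]$ with $y^\pm\in N^\pm$ whose interior misses $N^+\cup N^-$. Let $y$ be its midpoint, and let $e$ be the unit vector from $y$ towards $y^+$. For $i=1,2$, let the curve $\ell_i$ go straight from $y$ to $y^+$, then straight to a nearest point of $K^+$, and then within $\Gamma^+(M)$ to $z_i$. This is possible by (b) and (d). Define $\ell_3,\ell_4$ in the same way with minus signs. Each $\ell_i$ lies in $\overline B(0,M)$, at distance at least $\delta/3$ from the opposite set $K^\mp$.

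Choose $r_0<\delta/100$ so small that only the initial straight parts of these curves meet $B(y,3r_0)$. Delete the first piece of length $r_0$ from each curve. Then $\ell_1\cup\ell_2$ and $\ell_3\cup\ell_4$ are disjoint compact sets.

The sets $\Gamma^\pm(R)$ are disjoint and connected in the closed disc. So $\{\zeta_1,\zeta_2\}$ and $\{\zeta_3,\zeta_4\}$ lie in disjoint arcs of the unit circle. We can therefore choose curves $\ell_i'$ from $\zeta_i$ to infinity, with increasing modulus, such that $\ell_1'\cup\ell_2'$ is disjoint from $\ell_3'\cup\ell_4'$. We take them radial for $|z|\le3/2$ and on the ray $e_ie\R_+$ for $|z|\ge2$.

\emph{Step 3: gluing.} Start four Brownian motions within $\kappa r_0$ of the points $y+e_ier_0$, and require three things in turn.
\begin{itemize}
\item For one unit of time, path $i$ follows $\ell_i$ within distance $2\kappa r_0$.
\item The subsequent increments, started from the points $z_i$ chosen for $R$, form a configuration in the selected class that satisfies (a)--(d). The actual paths are translates of these by at most $\delta/50$.
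\item During a further time $R^2$, path $i$ follows, within distance $\kappa R$, the segment from its position to $R\zeta_i$ and then the curve $R\ell_i'$ up to modulus $2M'R$. The segment has length at most $\delta R/50$.
\end{itemize}
By the support theorem and scaling, the first and third requirements have conditional probabilities bounded below independently of $R$. The second has probability at least $cR^{-\xi}$.

If $\kappa$ is small and $R$ is large, then (a), (c) and Step 2 show that the two packets stay at distance at least $\eta r_0$, for some $\eta\in(0,1/10)$ independent of $R$ and $M'$. Take $M'=40/\eta$, apply the map $z\mapsto(z-y)/(er_0)$, and stop the paths at modulus $\Lambda=M'R/r_0$. Before this map, all points of path $i$ satisfy $\Re(e_i(z-y)/e)\ge-4R$. Also, the only points within $2r_0$ of $y$ are those following the initial straight part of $\ell_i$. Hence (G1) and (G2) hold, and the endpoints are admissible. Finally, the probability that some duration lies outside $[1/D,D]$ tends to $0$ as $D\to\infty$, uniformly in the starting points.
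\end{proof}

\subsection{Thin points}

Let $I'\subset[0,\infty)^2$ be an interval. Call $u\in I'$ \emph{thin for} $I'$ if $\st(W-W(u),J)=0$ for every interval $J\subset I'$ that does not contain $u$. The thin points form a compact set. A point $u\in I'$ is thin if $W(u)\in\partial W(I')$, since arbitrarily small translations then remove all zeros. It is also thin if it is the only point of its level set in $I'$.

\begin{proposition}\label{UP}
Let $E^*(T,I')$ be the image under $W$ of the points of $T$ that are thin for $I'$. If $T$ is an interval in the interior of $I'$, then $\dimb E^*(T,I')\le13/12$ a.s. If $T\subset(0,\infty)^2$ is a compact segment in the relative interior of a side of $I'$, then $\dimb E^*(T,I')=0$ a.s.
\end{proposition}

\begin{proof}
Consider the first case. Fix $(s,t)\in T$, a small $\theta>0$ and a large $R$. For small $\ep$, we estimate the probability that $(s,t)+[-\ep^2,\ep^2]^2$ contains a thin point. Put $\delta=\ep^{2\theta}$ and, for $|a|,|b|\le\delta$,
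\begin{align*}
A(a)&=W(s+a,t-\delta)-W(s,t-\delta),\\
B(b)&=W(s-\delta,t)-W(s-\delta,t+b).
\end{align*}
The four paths $A(\pm\,\cdot)$, $B(\pm\,\cdot)$ are independent Brownian motions, with speeds bounded above and below. Extend them independently beyond time $\delta$, and let $\tau_i(r)$ be their exit times from $B(0,r)$. The error
\[
V(a,b)=W(s+a,t+b)-W(s,t)-A(a)+B(b)
\]
is an increment of a Brownian sheet on a square of side $2\delta$. For $h\le\delta$, its supremum over $|a|,|b|\le h$ has Gaussian tails on the scale $\sqrt{\delta h}$.

Consider the radii $r=R^{-n}$ in $[\ep^{1-\theta},\ep^{2\theta}]$. Outside an event of probability $O(\ep^{10})$, all of them satisfy
\[
\ep^{\theta/2}r^2\le\tau_i(r)\le\ep^{-\theta/2}r^2,\qquad\sup_{|a|,|b|\le\ep^{-\theta/2}r^2}|V(a,b)|\le\ep^{\theta/2}r,
\]
and the oscillation of $W$ on the small square is at most $\ep^{1-\theta/2}$. In particular $\ep^2<\tau_i(r)<\delta$.

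Suppose in addition that the square contains a thin point $u$. For consecutive radii $r/R$ and $r$, the time intervals $[\tau_i(r/R),\tau_i(r)]$ define four rectangles in $I'$, one in each quadrant around $(s,t)$. None contains $u$. On them, $W-W(u)$ differs from $A-B$ by at most $2\ep^{\theta/2}r$. So, after rescaling, the variable $\mathsf s$ of Lemma \ref{STAB} for these pieces is at most $2R\ep^{\theta/2}\le\eta(R)$. By the strong Markov property, this happens for all consecutive radii with probability at most
\[
\big(CR^{-\xi}\big)^{(1-3\theta)\log_R(1/\ep)-2}.
\]
Since $\theta$ and $R$ are arbitrary, the probability of a thin point in the square is at most $\ep^{\xi-o(1)}$, uniformly over $T$.

Cover $T$ by $O(\ep^{-4})$ such squares, with $\ep=2^{-n}$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ at most $\ep^{\xi-4-o(1)}$ of them contain thin points. Their images have diameters at most $\ep^{1-o(1)}$. This gives the bound $4-\xi=13/12$.

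In the second case, discard the one path that points out of $I'$. The exponent becomes $\xi(2,1)=2$, and $O(\ep^{-2})$ squares cover $T$.
\end{proof}

\subsection{The boundary $\partial W(I)$}

We use the second moment method in the following form. Let $\nu_n$ be random measures on a compact metric space, with expected mass $1$ and bounded expected $\gamma$-energies. Then, with positive probability, a subsequence converges weakly to a non-zero measure of finite $\gamma$-energy. Indeed, by the Paley--Zygmund and Markov inequalities, the probability that $\nu_n$ has mass at least $1/2$ and energy at most $C$ is bounded below. The same lower bound then holds for the probability that this happens infinitely often. If the variances of the masses are at most $1/20$, Chebyshev's inequality makes the bound larger than $3/4$.

The next proposition constructs points at which two Brownian paths touch in a robust way. To control the error in the approximation of $W$, we look for them among the slow points of that error, in the sense of Kahane (1985).

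\begin{proposition}\label{LOC}
Let $0<\gamma<13/12$. Let $A,B$ be planar Brownian motions and $V$ a planar Brownian sheet, all independent, and put $f(a,b)=A(a)-B(b)$. There are constants $T\ge3$, $c_2>0$, $M$, and a positive sequence $\la_i\downarrow0$ with the following property. Put $\ell=2T+1$ and $J=[1,\ell-1]$. Let $\Sigma$ be the compact set of $u=(s,t)\in[T,T+1]^2$ such that:
\begin{itemize}
\item[(S1)] $|f(v)-f(u)+\la|\ge c_2(\rho(u,v)+\la)$ for all $v\in J^2$ and $\la\in\{0,\la_1,\la_2,\ldots\}$;
\item[(S2)] on $J$, the functions $A-A(s)$ and $B(t)-B$ have modulus at most $2$ and real part at least $-1/100$, and at both ends of $J$ their real parts are at least $1/2$;
\item[(S3)] $|V(v)-V(u)|\le M\rho(u,v)$ for all $v\in[0,\ell]^2$.
\end{itemize}
Then, with positive probability, $\Sigma$ has Hausdorff dimension at least $\gamma$ in the metric $\rho$.
\end{proposition}

\begin{proof}
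Choose $\ep\in(0,1/20)$ with $\vartheta:=(\xi+\gamma+3\ep)/4<1$. In Lemma \ref{SEP}, take $\Lambda\ge10/\eta$ so large that the probability of being good is at least $\Lambda^{-\xi-\ep}$. Put $T=D+1$, $r_k=\Lambda^{-k}$ and $\la_i=\eta r_i/2$. Constants below may depend on these choices.

\emph{Step 1: slow points.} Regard $a\mapsto V(a,\cdot)$ as a Brownian motion in $C([0,\ell])$. For $s\in[T,T+1]$ and $k\ge0$, consider the event that its oscillation on each of the two intervals $s\pm[2^{-k-1},2^{-k}]$ is at most $M_02^{-k/2}$. For fixed $s$ these events are independent. They have a common probability $\pi$, and $\pi\to1$ as $M_0\to\infty$.

Let $h_n(s)$ be $\pi^{-n}$ times the indicator that the first $n$ events hold. The events for $s$ and $s'$ with $2^{-k}\le|s-s'|/2$ are jointly independent. Hence $\E h_n(s)=1$ and
\[
\E[h_n(s)h_n(s')]\le\big(4/|s-s'|\big)^{2\log_2(1/\pi)}.
\]
Take $M_0$ large. With probability greater than $3/4$, the second moment method gives a probability measure $\sigma_1$ of finite $\vartheta$-energy, supported on the points where all these events hold. Exchanging the variables of $V$ gives a second measure $\sigma_2$. With positive probability both measures exist and $|V|\le M_0$ on $[0,\ell]^2$. Summing over $k$, we see that (S3) then holds on the support of $\sigma_1\otimes\sigma_2$, with $M=CM_0$. From now on we condition on such a $V$.

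\emph{Step 2: weights.} Extend $A$ and $B$ to two-sided Brownian motions. To $u=(s,t)$ attach the four paths
\[
\beta^u_{1,2}=A(s\pm\cdot)-A(s),\qquad\beta^u_{3,4}=B(t\pm\cdot)-B(t).
\]
For a large integer $n$, divide them into stages, numbered backwards, with the following requirements.
\begin{itemize}
\item Stage $n+1$ lasts until the exits from $B(0,r_n)$. The exit times are at most $r_n^2$ and the exit points are admissible.
\item Stage $k$, for $n\ge k\ge1$, runs between the exits from $B(0,r_k)$ and $B(0,r_{k-1})$. After Brownian scaling by $1/r_k$, these four pieces are good.
\item Stage $0$ runs from the exits from $B(0,1)$ until time $T$. Path $i$ stays in $B(e_i,1/2)$.
\end{itemize}
Let $w_n(u)$ be the product, over the stages, of the indicator of the requirement divided by its conditional probability given the preceding stages. It is $0$ as soon as one requirement fails. Then $\E w_n(u)=1$. The factors of stages $n+1$ and $0$ are bounded, and each other factor is at most $\Lambda^{\xi+\ep}$.

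If the requirements hold until the exits from $B(0,r_k)$, then these exit times are at most $Dr_k^2$. For $k<n$ they are also at least $r_{k+1}^2/D$. In particular,
\begin{equation}\label{size}
|\beta_i^u(a)|\le C(\sqrt a+r_n)\quad\hbox{for }a\le T,\qquad\hbox{if }w_n(u)>0.
\end{equation}

Assume $w_n(u)>0$. For $j<n$, every point $z$ of path $i$ in a stage with number larger than $j$ satisfies
\begin{equation}\label{inner}
|z|\le r_j,\qquad\Re(e_iz)\ge-\eta r_j/10,
\end{equation}
by (G2) and the inequality $\Lambda\ge10/\eta$. The ends of $J$ correspond to times in $[T-1,T]$, which belong to stage $0$. So \eqref{inner} with $j=0$ gives (S2).

Next take $z$ in the first packet and $z'$ in the second, and let $j$ be the smaller of their stage numbers. If $j<n$, or if both points are in stage $n$, then
\begin{equation}\label{apart}
|z-z'|\ge\eta r_j .
\end{equation}
For equal stages this is (G1) or the requirement of stage $0$. For unequal stages, the point in stage $j$ either has modulus greater than $2r_j$ or has signed real part at least $r_j/2$, and \eqref{inner} applies to the other point.

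If $j\le i$ and $j<n$, then \eqref{apart} gives $|z-z'+\la_i|\ge\eta r_j/2$. If $i<\min(j,n)$, then \eqref{inner} gives $\Re(z-z'+\la_i)\ge\eta r_i/4$. The times of $z$ and $z'$ are at most $Cr_j^2$. Hence (S1) holds with a constant $c_2$ independent of $n$, up to an additive error $Cr_n$. It follows that every subsequential weak limit of the measures
\[
\nu_n=w_n\cdot(\sigma_1\otimes\sigma_2)
\]
is supported in $\Sigma$.

\emph{Step 3: two-point estimate.} Let $u=(s,t)$ and $u'=(s',t')$. By symmetry assume $|s-s'|\le|t-t'|$. Put
\[
x=\max\big(|s-s'|^{1/2},\sqrt{2D}\,r_n\big),\qquad y=\max\big(|t-t'|^{1/2},x\big),
\]
and let $m\le n$ be the least integer with $2Dr_m^2\le x^2$. Let $w'(u)$ be the product of the factors of stages $n+1,\ldots,m+1$. It depends only on the paths $\beta_i^u$ up to time $x^2/2$. If $m<n$, then $w'(u)$ and $w'(u')$ are independent with mean $1$. If $m=n$, they are bounded. The remaining factors for $u$ and $u'$ have product at most $Cx^{-2\xi-2\ep}$.

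When $w_n(u)w_n(u')>0$, two further events occur, by \eqref{size} and \eqref{apart}.

First, if $y>2x$, then during $[2x^2,y^2/2]$ the two paths $\beta_1^u,\beta_2^u$ avoid the four paths
\[
\beta_3^u,\quad\beta_4^u,\quad\beta_3^{u'}+A(s')-A(s),\quad\beta_4^{u'}+A(s')-A(s),
\]
and all six are within $Cx$ of the origin at time $2x^2$. Their increments in this period come from disjoint time intervals of $A$ and $B$. They are independent of the positions at time $2x^2$ and of $w'(u),w'(u')$. By \eqref{fixed}, the conditional probability of this event is at most $C(x/y)^{\xi'-\ep}$. If $y\le2x$, we impose no event and this bound is trivial.

Second, the two packets at $u$ are disjoint during $[2y^2,2]$, and are within $Cy$ of the origin at time $2y^2$. Their increments in this period are independent of everything used so far. The conditional probability is at most $Cy^{\xi-\ep}$.

Let $p=2\xi-\xi'+3\ep$ and $q=\xi'-\xi+\gamma$. We have shown that
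\[
\E[w_n(u)w_n(u')]\le Cx^{-p}y^{-(\xi'-\xi)}.
\]
Since $2\xi'>9>3\xi+3\ep$, we have $0<p<q$. Also $p+q=4\vartheta$. Therefore
\[
\frac{\E[w_n(u)w_n(u')]}{\rho(u,u')^\gamma}\le\frac C{|s-s'|^{p/2}|t-t'|^{q/2}}\le\frac C{|s-s'|^{\vartheta}|t-t'|^{\vartheta}}.
\]
By Step 1, the expected $\gamma$-energies of the $\nu_n$ in the metric $\rho$ are bounded. The second moment method and the energy criterion for Hausdorff dimension finish the proof.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Upper bounds.} Every point of $\partial W(I)$ is the image of a point that is thin for $I$. The corners of $I$ and the coordinate axes contribute finitely many values. The rest of $I$ is a countable union of sets $T$ as in Proposition \ref{UP}. Hence, almost surely,
\begin{equation}\label{ub}
\dimp\partial W(I)\le13/12,\qquad\dimp\big(\partial W(I)\setminus W(U)\big)=0 .
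\end{equation}

An isolated point of a level set is thin for all small rational intervals around it. By Theorem \ref{T1}, the set $W(U)\setminus{\cal O}(U)$ is therefore covered by countably many sets $E^*(T,I')$. This gives the upper bound in (ii). Moreover $3(2-13/12)>2$, so by Lemma \ref{GP} no three of these sets with disjoint intervals $I'$ have a common point. Thus no level set has three isolated points, and we can take $K=2$.

\emph{Lower bounds.} Let $0<\gamma<13/12$ and suppose that $\dimh\partial W(I)<\gamma$ with positive probability. Then there is a compact set ${\cal K}\subset C(I;\C)$ of functions with this property such that $\P\{W\in{\cal K}\}=4\theta>0$. We shall obtain a contradiction by resampling $W$ near a minimum point $u^*$ of $\Re W$ on $I$.

Almost surely $u^*\in U$. Indeed, if $I$ meets an axis, the minimum is negative and so is not attained there. For any other side, condition on $W$ along the line containing it. On the perpendicular line through a minimum point of that side, $W$ is a Brownian motion in one direction and a Brownian bridge in the other. So $\Re W$ immediately takes smaller values.

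Take $\ell$, $J$, $M$ and $c_2$ from Proposition \ref{LOC}. For small $h$, tile the open quadrant by the cells
\[
\Delta=[s_0,s_0(1+\ell h)]\times[t_0,t_0(1+\ell h)],
\]
where $s_0$ and $t_0$ are integer powers of $1+\ell h$. Put $\varsigma=\sqrt{s_0t_0h}$. Choose an interval $I_0\subset U$ with $\P\{u^*\notin I_0\}\le\theta$. We use only the cells that meet $I_0$; they lie in $I$ when $h$ is small.

Apply Lemma \ref{OSC}, via \eqref{scal}, to finitely many intervals covering $I_0$. There are constants $c,C$ such that a.s., for large $n$, every $u\in I_0$ satisfies $\diam W(B(u,c4^{-k}))\le C2^{-k}$ for all but $\theta n$ integers $k\in(n,2n]$. Use this at $u^*$ and average over $k$. We obtain a constant $M_1$ and arbitrarily small values of $h$ for which, with probability at least $1-3\theta$, some cell satisfies
\begin{equation}\label{tight}
u^*\in\Delta,\qquad\diam W(\Delta)\le M_1\varsigma .
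\end{equation}

Fix a cell and write $s=s_0(1+ha)$, $t=t_0(1+hb)$. On the cell,
\[
W(s,t)=W(s_0,t_0)+\varsigma\big(A(a)-B(b)+\sqrt h\,V(a,b)\big),
\]
with $A,B,V$ as in Proposition \ref{LOC}. Let $A^0(a)=A(a)-aA(\ell)/\ell$ on $[0,\ell]$, extended by zero, and define $B^0$ likewise. Write $\bar a$ for the point of $[0,\ell]$ nearest to $a$. Define $W^\Delta$ on the whole quadrant by
\[
W=W^\Delta+\varsigma\Big(\min(1,t/t_0)A^0(a)-\min(1,s/s_0)B^0(b)+\sqrt h\,V(\bar a,\bar b)\Big).
\]
This is an orthogonal decomposition of the underlying white noise. So $W^\Delta$ is independent of $(A^0,B^0,V)$, and it determines $W(s_0,t_0)$, $A(\ell)$ and $B(\ell)$.

Let ${\cal N}_\Delta$ be the event, determined by $W^\Delta$, that
\begin{gather*}
|A(\ell)|,\ |B(\ell)|\le M_1,\qquad\dist(W^\Delta,{\cal K})\le6M_1\varsigma,\\
\min_I\Re W^\Delta\ge\Re W(s_0,t_0)-7M_1\varsigma .
\end{gather*}
Under \eqref{tight}, each of $|A^0|$, $|B^0|$ and $\sqrt h|V|$ is at most $2M_1$. Hence \eqref{tight} and $W\in{\cal K}$ together imply ${\cal N}_\Delta$. It follows that
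\begin{equation}\label{sumN}
\sum_\Delta\P({\cal N}_\Delta)\ge\theta .
\end{equation}

Put $M_2=8M_1+20$. Let ${\cal E}_\Delta$ be the event that:
\begin{itemize}
\item the set $\Sigma$ of Proposition \ref{LOC} has $\rho$-dimension at least $\gamma$;
\item $|A(1)+M_2|\le1$ and $|B(1)-M_2|\le1$;
\item on $[0,1]$ and on $[\ell-1,\ell]$, both $A$ and $B$ stay within $1/10$ of their linear interpolations.
\end{itemize}
The first condition involves only $V$ and the increments of $A,B$ on $J$, and it bounds those increments by $4$. Given $W^\Delta$ in ${\cal N}_\Delta$, the paths $A,B$ are Brownian bridges with endpoints bounded by $M_1$. Their density on $[0,\ell-1]$ with respect to Wiener measure is bounded below on bounded sets of paths. Proposition \ref{LOC} therefore gives
\begin{equation}\label{p0}
\P({\cal E}_\Delta\mid W^\Delta)\ge c_3>0\quad\hbox{on }{\cal N}_\Delta,
\end{equation}
where $c_3$ does not depend on $h$ or $\Delta$.

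Assume ${\cal N}_\Delta\cap{\cal E}_\Delta$, with $h$ small. Write $\widetilde W=(W-W(s_0,t_0))/\varsigma$ in the coordinates $(a,b)$. By (S3) we have $\sqrt h|V|\le1/20$. Fix $u\in\Sigma$, so that $\Re\widetilde W(u)\le-2M_2+7$. We examine the points $v$ of $I$ in three groups.
\begin{itemize}
\item Outside the interior of the cell, one of $A^0(a)$, $B^0(b)$ vanishes, and the other has modulus at most $M_2+M_1+6$. So $\Re\widetilde W(v)\ge-M_2-8M_1-7=-2M_2+13$.
\item In the cell but outside $J^2$, (S2) and the last two conditions of ${\cal E}_\Delta$ give
\[
\Re\big(\widetilde W(v)-\widetilde W(u)\big)\ge\tfrac12-\tfrac1{10}-\tfrac1{100}-\tfrac1{10}>0 .
\]
\item In $J^2$, provided $M\sqrt h\le c_2/2$, conditions (S1) and (S3) give
\[
|\widetilde W(v)-\widetilde W(u)+\la|\ge\tfrac12c_2(\rho(u,v)+\la),\qquad\la\in\{0,\la_1,\la_2,\ldots\}.
\]
\end{itemize}
Thus none of the points $\widetilde W(u)-\la_i$ is in the range, and $\widetilde W(u)$ is a boundary point of the range. The last inequality with $\la=0$ shows that $\dimh\widetilde W(\Sigma)\ge\gamma$. Consequently $W\notin{\cal K}$, although $\dist(W,{\cal K})\le C\sqrt h$.

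The first group also shows that $\Re W$ attains its minimum only in the interior of $\Delta$. So the events ${\cal N}_\Delta\cap{\cal E}_\Delta$ are pairwise disjoint. By \eqref{sumN} and \eqref{p0},
\[
\P\{0<\dist(W,{\cal K})\le C\sqrt h\}\ge c_3\theta
\]
for arbitrarily small $h$. This is impossible, since the left side tends to $0$. Hence $\dimh\partial W(I)\ge13/12$ a.s., which proves (i).

The set ${\cal O}(U)$ is open and contained in $W(I)$, so it misses $\partial W(I)$. Part (i) and \eqref{ub} now give the lower bound in (ii).

\emph{Two isolated points.} For an open set $U$, let ${\cal I}(W,U)$ be the set of values $W(u)$ with $u\in U$ isolated in its level set. Let $W'$ be an independent copy of $W$, and put
\[
U_0=(3,4)\times(1,2),\qquad U_1=(1,2)\times(3,4),\qquad U_2=(3,8)\times(1,2).
\]
By (ii) and Frostman's lemma, ${\cal I}(W,U_1)$ and ${\cal I}(W',U_0)$ a.s.\ carry compactly supported probability measures $\mu$ and $\mu'$ of finite $1$-energy. We average over similarities, as in Kahane (1986). A change of variables gives
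\[
\int_{1\le|v|^2\le2}\int_\C|\widehat\mu(z)|^2|\widehat{\mu'}(\bar vz)|^2\,dz\,dv\le C\int_\C\frac{|\widehat\mu(z)|^2}{|z|}\,dz\int_\C\frac{|\widehat{\mu'}(z)|^2}{|z|}\,dz<\infty .
\]
So, for some fixed $v$ in this annulus, the difference set ${\cal I}(W,U_1)-v\,{\cal I}(W',U_0)$ has positive area a.s. Since $vW'(s/|v|^2,t)$ is a Brownian sheet, the same holds for ${\cal I}(W,U_1)-{\cal I}(W',U_2)$. By Fubini's theorem and Lemma \ref{CM}, the latter set contains $0$ with positive probability.

Finally, take $\phi\in C_c^\infty((0,\infty)^2)$ equal to $0$ on $U_1$ and to $t/2$ on $U_2$. A comparison of covariances shows that $W+(W'(2,2)-W(2,2))\phi$, restricted to $U_1\cup U_2$, has the law of $(W|_{U_1},W'|_{U_2})$. Because $W'(2,2)$ has a density, Lemma \ref{CM} and Fubini's theorem show that this law is absolutely continuous with respect to that of $W$. Hence ${\cal I}(W,U_1)$ and ${\cal I}(W,U_2)$ meet with positive probability. This completes the proof of (iii).
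\end{proof}

We remark that Theorem \ref{T1} contains a multiparameter version of Ray's theorem. If $d=1$, $N\ge2$ and $U$ is open and connected, then no finite set disconnects $U$. Hence ${\cal O}(U)=(\inf_UX,\sup_UX)$, simultaneously for all such $U$.

The following questions are not answered here.
\begin{itemize}
\item Lemma \ref{LND} uses duality in $L^\a$, so our proof of Theorem \ref{T1} requires $\a\ge1$. We expect the theorem to hold for $0<\a<1$ as well.
\item Theorem \ref{T2} concerns the whole boundary of $W(I)$. The boundary of the unbounded component of the complement has dimension between $1$ and $13/12$. What is its value?
\item Can the local time of the planar Brownian sheet vanish at an interior point of the range? By Theorem \ref{T2}, such a point would have at most two preimages in $U$.
\item For the two-parameter Brownian sheet in $\R^3$, we conjecture that the boundary of the range has dimension $4-\xi_3(2,2)$, where $\xi_3$ is the three-dimensional intersection exponent. The winding number argument in Lemma \ref{STAB} is not available there.
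\end{itemize}

\end{document}
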